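\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\Id{\mathrm{Id}}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Generic singularities of minimizing almost complex structures]{Generic singularities of energy minimizing almost complex structures in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed orientable four-manifold. We prove that for a generic smooth metric on $M$, no energy-minimizing almost complex structure has an isolated singular point. A minimizer is then either smooth or singular along a set which has positive length near each of its points, and the second case occurs for the generic metric on $S^4$. The same theorem holds for energy-minimizing maps from four-manifolds with boundary to $S^2$. Isolated singularities are modelled on the Hopf fibration, so they cannot be smoothed. We show that they are nevertheless destroyed by small changes of the metric, because they can be opened into circles at no cost to leading order. No maximum principle is used.

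We apply this to W.~He's energy gap problem. For a generic metric in dimension four, smooth and admissible structures have the same infimum of energy if and only if some admissible minimizer is smooth. We also give metrics on $S^1\times S^3$ which have an energy gap although the infimum among smooth structures is attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A Riemannian manifold $(M,g)$ of even dimension usually carries either no compatible almost complex structure or an infinite dimensional family of them. The search for a preferred one goes back to Calabi-Gluck \cite{CaG} and to Wood \cite{Wood}, who proposed the energy
\begin{equation}
E(J)=\int_M|\nabla J|^2dv
\end{equation}
as the criterion. He \cite{He} enlarged the space $\cJ_g$ of smooth compatible structures to the space $W^{1,2}(\cJ_g)$ of \emph{admissible} ones, which have $W^{1,2}$ coefficients and satisfy the algebraic constraints almost everywhere. He proved that $E$ attains its minimum there, and that a minimizer is smooth off a closed set $\cS$ of codimension at least three. A minimizer exists even on $S^4$, and \cite{He} proposes these objects as a possible tool for studying the underlying smooth manifold. For any such use one needs to know which singularities occur for a typical metric.

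In dimension four $J$ is locally a map to $S^2$, and the singularities are of two kinds. There are one dimensional singular sets, modelled at most points on $x/|x|$ in the three normal directions (see Hardt-Lin \cite{HL90}). They carry a degree and therefore survive perturbations. There are also isolated points. By a recent theorem of Gianocca-Guerra-Ziener \cite{GGZ} they are modelled on the cone over the Hopf fibration $S^3\to S^2$.

One would expect isolated points to survive perturbations as well. The Hopf fibration is homotopically nontrivial, its cone is energy-minimizing \cite{CoG}, and it has the least Morse index among nonconstant harmonic maps $S^3\to S^2$ (see \cite{Riv}). Topology never asks for more, since a closed orientable four-manifold is almost complex off one point. On the round $S^4$ there is indeed a minimizer with exactly one singular point \cite[Section 6]{He}. Our main result says that this is exceptional. We give the space of smooth metrics the $C^\infty$ topology, and call a set \emph{residual} if it contains a countable intersection of open dense sets.

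\begin{thm}[Section 5]\label{main1}
Let $M$ be a closed connected orientable four-manifold. There is a residual set $\cR$ of smooth metrics on $M$ such that, for $g\in\cR$, no minimizer of $E$ in $W^{1,2}(\cJ_g)$ has an isolated singular point. Moreover the singular set $\cS$ of every such minimizer satisfies
\[
\cH^1(\cS\cap U)>0\quad\text{for every open set $U$ that meets $\cS$.}
\]
\end{thm}

In particular, if $M$ has no smooth almost complex structure (for instance if $M$ is a homotopy sphere), then for generic $g$ every minimizer has a singular set of dimension exactly one. The proof is local and applies to harmonic maps too.

\begin{thm}[Section 5]\label{main2}
Let $X$ be a compact four-manifold with boundary and let $\varphi\in W^{1,2}(X,S^2)$. For a residual set of smooth metrics on $X$, no energy-minimizing map $X\to S^2$ with the boundary values of $\varphi$ has an isolated singular point in the interior.
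\end{thm}

Next put
\[
E_0(g)=\min_{W^{1,2}(\cJ_g)}E,\qquad E_0^s(g)=\inf_{\cJ_g}E,
\]
with $E^s_0=\infty$ if $\cJ_g$ is empty. The problem posed in \cite[Section 2]{He} is to decide when $E_0(g)=E^s_0(g)$, and it is suggested there that equality should hold whenever $E^s_0(g)$ is attained. In dimension four we answer the question for generic metrics and disprove the suggestion.

\begin{thm}[Section 6]\label{main3}\
\begin{enumerate}
\item Let $M$ and $\cR$ be as in Theorem \ref{main1}. For $g\in\cR$, we have $E_0(g)=E_0^s(g)$ if and only if some minimizer in $W^{1,2}(\cJ_g)$ is smooth. The metrics for which this equivalence holds contain an open dense set.
\item On $S^1\times S^3$ there are metrics $g$, arbitrarily close to the standard one, such that $E^s_0(g)$ is attained in $\cJ_g$ and $E_0(g)<E^s_0(g)$.
\end{enumerate}
\end{thm}

Generic regularity is best understood for area-minimizing hypersurfaces \cite{HS,Smale,CMS}, where it rests on the maximum principle; see also White \cite{White} for unoriented minimizing surfaces. For harmonic maps the closest work is that of X.~Li \cite{Li}. For generic boundary data he proves a minimum index principle for the links of isolated singularities, and obtains generic smoothness in dimension seven for sphere targets. The Hopf fibration already has the least index, so a different mechanism is needed for it. In our theorems the singular point does not disappear, but is replaced by a larger singular set. We do not study the fine structure of that set, and we do not know whether $\cR$ can be taken open.

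We describe the mechanism. If $H$ is the Hopf cone and $b\in\R^3$, the map
\begin{equation}\label{ring0}
\frac{H+|x|^{-2}b}{\big|H+|x|^{-2}b\big|}
\end{equation}
is singular along a circle of radius $\sqrt{|b|}$. Up to isometries it is the orthogonal complex structure on the complement of a circle studied in \cite{SV}. We show that the same modification, made at an isolated singular point of any minimizer, costs almost $O(|b|^2)$ for most directions of $b$. We then construct a perturbation $th$ of the metric, supported in a small annulus around the point, which lowers the energy of the modified structure by a multiple of $t|b|$. The tensor $h$ is orthogonal to all terms in the asymptotic expansion at an isolated singularity, up to a high order, and it penalizes translations of the singular point. Hence no minimizer which keeps the isolated point can gain as much. We do not need uniqueness or nondegeneracy of the minimizer, nor any information on its other singularities.

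Section 2 recalls the known regularity theory and characterizes isolated singular points. Section 3 gives the asymptotic expansion at such a point. In Section 4 we construct the comparison structures and compute the variation of the energy with respect to the metric. Theorems \ref{main1} and \ref{main2} are proved in Section 5, and Theorem \ref{main3} in Section 6. The Appendix computes the spectrum of the Hopf fibration.

\section{Admissible structures and their isolated singularities}
Let $M$ be as in Theorem \ref{main1}. The Pfaffian of an admissible $J$ is locally a $W^{1,2}$ function with values $\pm1$, so $J$ determines an orientation of $M$. The structures with a given orientation are the unit sections of the rank three bundle $\Lambda^+$. A generic smooth section of $\Lambda^+$ vanishes transversally along circles, and its normalization lies in $W^{1,2}$. Hence $W^{1,2}(\cJ_g)$ is not empty, and minimizers exist as in \cite[Section 2]{He}.

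If $g'=g(B\cdot,B\cdot)$ with $B$ positive and $g$-symmetric, then $J\mapsto B^{-1}JB$ identifies the admissible structures of $g$ and $g'$. It follows that $E_0$ and $E^s_0$ are continuous in the $C^1$ topology. If $g_i\to g$ in $C^1$, then minimizers for $g_i$ give a minimizing sequence for $g$. So a subsequence converges, strongly in $W^{1,2}$ and almost everywhere, to a minimizer for $g$.

We work in a chart $U\subset\R^4$ with the orientation of $J$, and use the orthonormal frame $g^{-1/2}\p_a$. Fix constant positive complex structures $I_1,I_2,I_3$ with $I_1I_2=I_3$. In this frame $J=\sum u^aI_a$ for a map $u:U\to S^2$, and
\begin{equation}\label{local}
\tfrac14|\nabla J|^2dv=a^{ij}\langle\p_iu+A_i\times u,\ \p_ju+A_j\times u\rangle\,dx .
\end{equation}
Here $a=\sqrt{\det g}\,g^{-1}$, and $A_i$ is linear in $\p g$ with coefficients depending smoothly on $g$. We write $F_g(u)=\frac14E(J)$. If two metrics agree outside a compact subset of $U$, we identify their admissible structures by keeping $u$ fixed in $U$ and $J$ fixed outside $U$. Harmonic maps correspond to the case $A_i=0$.

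We use the following facts on minimizers, from \cite{SU,Luck,Simon} and \cite[Sections 3 and 4]{He}.
\begin{enumerate}
\item[(R1)] Locally $\int_{B_r}|\p u|^2\le Cr^2$. If $r$ and $r^{-2}\int_{B_r}|\p u|^2$ are small enough, then $u$ is smooth in $B_{r/4}$, with scale invariant estimates.
\item[(R2)] Let $g(p)=\Id$. As $r\to0$, the maps $u(p+r\,\cdot)$ subconverge strongly in $W^{1,2}_{loc}$ to \emph{tangent maps}. These are homogeneous of degree zero and minimize the Dirichlet energy. They are nonconstant if $p\in\cS$, and the convergence is smooth off their singular set.
\end{enumerate}
Let $\pi:S^3\to S^2$ be the Hopf fibration. A \emph{Hopf cone} is a map $H(x)=P\,\pi(Ox/|x|)$ with $P\in O(3)$ and $O\in O(4)$. The compact set of Hopf cones is denoted by $\cC$. We need two classification theorems.
\begin{enumerate}
\item[(R3)] \cite{BCL} A nonconstant homogeneous minimizing map $\R^3\to S^2$ has the form $Px/|x|$ with $P\in O(3)$.
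\item[(R4)] \cite{GGZ} A nonconstant homogeneous minimizing map $\R^4\to S^2$ which is smooth off the origin is a Hopf cone.
\end{enumerate}

Let $\sigma$ be the area form of $S^2$. The next statement is in the spirit of \cite{HL90}.

\begin{prop}\label{isolated}
Let $p$ be a singular point of a minimizer. The following are equivalent.
\begin{enumerate}
\item $p$ is isolated in $\cS$.
\item $\cS$ has zero $\cH^1$ measure near $p$.
\item $d(u^*\sigma)=0$ near $p$ in the sense of distributions.
\end{enumerate}
If they hold and $g(p)=\Id$, then the uniform distance from $u(p+r\,\cdot)$ to $\cC$ on $\{\frac12\le|x|\le1\}$ tends to zero with $r$.
\end{prop}

\begin{proof}
Clearly (1) implies (2). Assume (2). The form $u^*\sigma$ is closed off $\cS$. Cover a compact part of $\cS$ by finitely many balls with $\sum r_i$ small, and take a cutoff function $\zeta$ which vanishes on them and satisfies $|d\zeta|\le C\sum r_i^{-1}1_{B_{2r_i}}$. By (R1), $\int|d\zeta||\p u|^2\le C\sum r_i$. This gives (3).

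Assume (3). This condition is preserved by rescaling and by strong $W^{1,2}$ limits. Suppose that a tangent map at $p$ is singular at a point $q\ne0$. Its own tangent map at $q$ is nonconstant and invariant in the direction of $q$. By (R3) it is a cylinder over $Px/|x|$, which violates (3). So all tangent maps at $p$ are smooth off the origin, and they are Hopf cones by (R4). Now (R2) gives both (1) and the last assertion.
\end{proof}

\section{Asymptotic expansion at an isolated singularity}
In this section $r=|x|$, and $f=O_m(r^a)$ means that $|\p^jf|\le Cr^{a-j}$ for $j\le m$. We allow $m=\infty$, with $C$ depending on $j$.

\begin{defn}\label{hopfpoint}
Let $u$ be a minimizer for $g$. We call $p$ an \emph{$(\e,\rho)$-Hopf point} if $B_\rho(p)\subset U$, $|g(p)-\Id|\le\e$, and for each $\rho'\le\rho$ there is $H\in\cC$ with $|u(p+x)-H(x)|\le\e$ for almost every $x$ with $\rho'/2\le r\le\rho'$.
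\end{defn}

Let $\cL$ be the Jacobi operator of $\pi$. We recall in the Appendix that its eigenvalues are $-1$, $0$ and numbers $\lambda\ge3$, and that its kernel is tangent to a manifold of harmonic maps. Put $\cE(w)=\int_{S^3}|\nabla w|^2$ and $\tau(w)=\Delta w+|\nabla w|^2w$. Because the Jacobi fields are integrable, the {\L}ojasiewicz-Simon inequality holds with the optimal exponent \cite[Chapter 3]{Simon}:
\begin{equation}\label{loj}
|\cE(w)-\cE(\pi)|\le C\|\tau(w)\|_{L^2}^2
\end{equation}
for all $w:S^3\to S^2$ close enough to $\cC$ in $C^3$. The following is Simon's decay argument, which we repeat because we need uniform constants.

\begin{prop}\label{decay}
There are absolute constants $\e_0>0$ and $\alpha\in(0,\frac12)$ with the following property. If $p$ is an $(\e_0,\rho)$-Hopf point, then $u_p(x)=\lim_{\rho'\to0}u(p+\rho'x)$ exists, $u_p\circ g(p)^{-1/2}\in\cC$, and
\[
u(p+x)-u_p(x)=O_2(r^\alpha)\qquad\text{for }r\le r_0 .
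\]
The radius $r_0$ and the constant depend only on $\rho$ and on a $C^{10}$ bound for $g$.
\end{prop}

\begin{proof}
On a ball of radius $\kappa r$ around $p+x$, the oscillation of $u$ is at most $C(\e_0+\kappa)$. Testing the Euler-Lagrange equation with $\zeta^2(u-\text{const})$ bounds the scaled energy on the half ball by $C(\e_0+\kappa)^2+Cr^2$. Fix $\kappa$ small. By (R1), $u=O_5(1)$ for $r\le r_0$, with an absolute constant. By (R2) and (R4) the tangent maps are Hopf cones for the metric $g(p)$.

Make the linear change of variables by $g(p)^{-1/2}$, and put $s=\log r$. By interpolation each $u(s,\cdot)$ lies in the neighborhood where \eqref{loj} holds, if $\e_0$ is small. The equation becomes
\begin{equation}\label{cyl}
u_{ss}+2u_s+|u_s|^2u+\tau(u)=f,\qquad \|f(s)\|_{C^3}\le Ce^s ,
\end{equation}
where the norm includes derivatives in $s$. Let $\|\cdot\|$ be the norm of $L^2(S^3)$ and let $I(s)=\int_{-\infty}^s\|u_s\|^2$. Multiply \eqref{cyl} by $u_s$ and integrate. Since $u_s\to0$ and $\cE(u)\to\cE(\pi)$ as $s\to-\infty$, we obtain
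\[
4I(s)=\cE(u(s))-\cE(\pi)-\|u_s\|^2+O(e^s).
\]
In particular $I$ is bounded. Differentiating \eqref{cyl} shows that $u_s$ solves a linear elliptic system with bounded coefficients and right side $O(e^s)$. Hence
\begin{equation}\label{us}
\|u_s(s)\|^2_{C^2}\le C\big(I(s+1)-I(s-1)\big)+Ce^{2s}.
\end{equation}
By \eqref{loj}, \eqref{cyl} and \eqref{us},
\[
I(s-1)\le I(s)\le C\big(I(s+1)-I(s-1)\big)+Ce^s .
\]
Thus $I(s-1)\le\frac{C}{C+1}I(s+1)+Ce^s$, where the first $C$ is absolute. Iteration gives $I(s)\le Ce^{2\alpha s}$. We conclude by integrating \eqref{us}.
\end{proof}

Let $\Gamma$ be the additive semigroup generated by the positive roots $\gamma$ of the equations $\gamma(\gamma+2)=\lambda$, where $\lambda$ is an eigenvalue of $\cL$. The eigenvalue $3$ gives the root $1$. So $\Gamma$ is a discrete subset of $[1,\infty)$ which contains the positive integers.

\begin{prop}\label{expansion}
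Fix $N\ge10$, a smooth metric $g_0$, and $\rho>0$. Let $p$ be an $(\e_0,\rho)$-Hopf point of a minimizer for a metric $g$ with $(g-g_0)(p+x)=O_\infty(r^N)$. Then
\begin{equation}\label{exp}
u(p+x)=u_p(x)+\sum_{\gamma\in\Gamma,\ \gamma<N}\ \sum_{0\le l\le2\gamma}r^\gamma(\log r)^l\,u_{\gamma l}(x/r)+O_\infty(r^{N-1/2}),
\end{equation}
with smooth coefficients $u_{\gamma l}$. All bounds depend only on $N$, $g_0$, $\rho$ and the bounds for $g-g_0$. In particular $u(p+x)-u_p(x)=O_\infty(r^\gamma)$ for every $\gamma<1$.
\end{prop}

\begin{proof}
The form of \eqref{exp} is preserved by linear changes of variables, so we use the variables of the previous proof, in which $u_p=H\in\cC$. By Schauder estimates $u=O_\infty(1)$. By interpolation $u-H=O_\infty(r^{\alpha'})$ with $\alpha'=\alpha/2$. Write $u=V+\sqrt{1-|V|^2}\,H$, where $V$ is a section of $H^*TS^2$. Taylor expansion of $g_0$ puts the equation in the form
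\[
(\p_s^2+2\p_s-\cL)V=\cN_0+\sum_{j=1}^{N-1}e^{js}\cN_j+O_\infty(r^N).
\]
Each $\cN_j$ is a smooth function of the point of $S^3$ and of the $2$-jet of $V$, and $\cN_0$ vanishes to second order at $V=0$.

Separation of variables gives two standard facts about $\p_s^2+2\p_s-\cL$. First, for $\gamma>0$, a right side $e^{\gamma s}s^lf_0$ has a solution $e^{\gamma s}\sum_{l'\le l+1}s^{l'}V_{l'}$. Second, suppose that $W=O_\infty(r^{\alpha'})$ and that its image under the operator is $O_\infty(r^\kappa)$. Then, for any $\kappa'<\kappa$, $W$ is a finite sum of terms $e^{\gamma s}\psi$ plus $O_\infty(r^{\kappa'})$, where $\gamma>0$ and $\cL\psi=\gamma(\gamma+2)\psi$. Both statements come with estimates.

Suppose that $V$ has an expansion with exponents in $\Gamma$, with $l\le2\gamma-1$, and with remainder $O_\infty(r^\kappa)$. This holds with the empty sum for $\kappa=\alpha'$. Then the right side of the equation has an expansion with remainder of order $\min(\kappa+\alpha',N)$. Its exponents lie in $\Gamma$. Its terms have $l\le2\gamma-2$, because each one contains two factors from $V$ or a factor $e^{js}$. The two facts now give an expansion of $V$ of the same type, to any order below $\min(\kappa+\alpha',N)$. Finitely many steps prove \eqref{exp}.
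\end{proof}

\section{Comparison structures and variation of the metric}
\subsection{Opening a point into a circle}
Let $(g,u,p)$ be as in Proposition \ref{expansion}. In this subsection we use $g$-normal coordinates at $p$ and the frame obtained by parallel transport along rays, so that in \eqref{local}
\begin{equation}\label{normal}
a-\Id=O(r^2),\qquad A_i=O(r).
\end{equation}
Fix a small radius $R$, uniform for the data in Proposition \ref{expansion}. Let $\chi(r)$ be a cutoff function equal to $1$ for $r\le R/2$ and to $0$ for $r\ge R$. For small $\beta>0$ and $b\in S^2$ put
\begin{equation}\label{ring}
v_{\beta,b}=\frac{u+\xi b}{|u+\xi b|},\qquad \xi=\frac{\beta\chi(r)}{r^2}.
\end{equation}
The denominator vanishes only on the sphere $r=\sqrt\beta$. On this sphere $u$ is a submersion and $\p_r\xi\ne0$, so $u+\xi b$ vanishes transversally along a curve. Hence $v_{\beta,b}$ is admissible. We estimate its energy by averaging over $b$, in the manner of Hardt-Kinderlehrer-Lin \cite{HKL}. The point is that here the average can be computed exactly.

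\begin{prop}\label{cost}
Let $\frac12<\gamma<1$, and let $\Omega\subset S^2$ have area at least $1$. For all small $\beta$ there is $b\in\Omega$ with
\[
F_g(v_{\beta,b})\le F_g(u)+C\beta^{1+\gamma}.
\]
The constant depends only on $\gamma$ and the data in Proposition \ref{expansion}.
\end{prop}

\begin{proof}
Since $u$ minimizes, $F_g(v_{\beta,b})-F_g(u)\ge0$ for every $b$. It therefore suffices to bound the mean of this difference over $b\in S^2$. We denote such means by $\langle\!\langle\cdot\rangle\!\rangle$ and write $v=v_{\beta,b}$.

For any $S^2$-valued map $u$ and any function $\xi\ge0$, the quantity $\langle\!\langle|\p_iv|^2\rangle\!\rangle$ is a quadratic form in $(\p_iu,\p_i\xi)$ wherever $\xi\ne1$. This form is invariant under the rotations fixing $u$. Hence
\begin{equation}\label{mean}
\langle\!\langle|\p v|^2\rangle\!\rangle=\mu_1(\xi)|\p u|^2+\mu_2(\xi)|\p\xi|^2
\end{equation}
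with universal functions $\mu_1,\mu_2\ge0$. They are smooth and even near $0$, and $\mu_1(0)=1$. Apply \eqref{mean} on $\R^3$ to $u=x/|x|$ and $\xi=1/|x|$. Then $v=(x+b)/|x+b|$ and $|\p v|^2=2|x+b|^{-2}$, which gives
\begin{equation}\label{Lambda}
2\mu_1(\xi)+\xi^2\mu_2(\xi)=\Lambda(\xi):=\frac1\xi\log\frac{1+\xi}{|1-\xi|}.
\end{equation}
We also have
\begin{equation}\label{zero}
\int_0^\infty\big(\Lambda(1/y)-2\big)\,dy=\Big[\frac{y^2-1}{2}\log\frac{y+1}{|y-1|}-y\Big]_0^\infty=0 .
\end{equation}

We return to \eqref{ring}. By Proposition \ref{expansion}, $u-H=O_2(r^\gamma)$ for some $H\in\cC$. Since $H$ is a critical point of $\cE$ and $|\p H|^2=8r^{-2}$, the mean of $r^2|\p u|^2$ over $\p B_r$ is $8+O(r^{2\gamma})$. For $r\le R/2$ we have $r^2|\p\xi|^2=4\xi^2$. The region $r\ge R/2$ contributes $O(\beta^2)$, with or without the cutoff. With the substitution $y=r^2/\beta$, \eqref{mean} and \eqref{Lambda} give
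\[
\begin{split}
\int\big(\langle\!\langle|\p v|^2\rangle\!\rangle-|\p u|^2\big)dx\le{}&2|S^3|\,\beta\int_0^\infty\big(\Lambda(1/y)-2\big)dy\\
&+C\beta^{1+\gamma}\int_0^\infty|\mu_1(1/y)-1|\,y^\gamma dy+C\beta^2 .
\end{split}
\]
The first integral vanishes by \eqref{zero}. The second converges, because $0\le\mu_1\le\Lambda/2$ and $\mu_1(\xi)-1=O(\xi^2)$ near $0$.

It remains to treat the difference $Q(v)$ between the integrand in \eqref{local} and $|\p v|^2$. By \eqref{normal}, $|Q(v)|\le C(1+r^2|\p v|^2)$. Where $r^2\le2\beta$, this gives $\langle\!\langle|Q(v)-Q(u)|\rangle\!\rangle\le C(1+\Lambda(\xi))$, whose integral is $O(\beta^2)$. Where $r^2\ge2\beta$, expand $Q(v)-Q(u)$ in $\beta$. The first order term is linear in $b$ and has mean zero. The remainder is $O(\beta^2r^{-4})$, whose integral is $O(\beta^2|\log\beta|)$. This completes the proof.
\end{proof}

\subsection{Variation of the metric}
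Let $h$ be a symmetric tensor with compact support in $U$. If $u$ is smooth near the support of $h$, define a symmetric matrix $T_g(u)$ by
\[
\frac{d}{dt}\Big|_{t=0}F_{g+th}(u)=\int h\cdot T_g(u)\,dx .
\]
By \eqref{local}, $T_g(u)$ is a combination of second derivatives of $(g,u)$ and of products of two first derivatives. The coefficients are smooth functions of $(g,u)$.

We compute $T=T_\Id(u)$. To first order in $h$, the connection matrices of $\Id+h$ in our frame are $(\omega_c)_{ab}=\frac12(\p_bh_{ac}-\p_ah_{bc})$. Their contribution to the variation of $\frac14|\nabla J|^2$ is
\[
\tfrac12\langle[\omega_c,J],\p_cJ\rangle=\langle\omega_c,J\p_cJ\rangle=\p_bh_{ac}\,(J\p_cJ)_{ab}.
\]
Put $Y=\sum_b(\p_bJ)e_b$, where $e_b$ is an orthonormal basis of $\R^4$. After an integration by parts we find, for a constant unit vector $n$,
\begin{equation}\label{T}
T(n,n)=\tfrac12|\p u|^2-|\p_nu|^2-\sum_b\langle(\p_bJ)(\p_nJ)e_b,n\rangle-\langle J\p_nY,n\rangle .
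\end{equation}
For harmonic maps the last two terms are absent. In both cases the energy is invariant under diffeomorphisms, so $\dv T=0$ wherever $u$ is smooth and harmonic.

For a constant metric $G$, a homogeneous map $w$ and $b\in\R^3$, put
\[
\dot T_G(w;b)=\frac{d}{d\beta}\Big|_{\beta=0}T_G\left(\frac{w+\beta|x|_G^{-2}b}{\big|w+\beta|x|_G^{-2}b\big|}\right).
\]
Then $T_G(w)$ is homogeneous of degree $-2$. The tensor $\dot T_G(w;b)$ is homogeneous of degree $-4$ and linear in $b$.

\begin{lemma}\label{nonzero}
For every $H\in\cC$ we have $T_\Id(H)\not\equiv0$, and $\dot T_\Id(H;b)\not\equiv0$ for some $b$.
\end{lemma}

\begin{proof}
There is an orthogonal complex structure $j$ of $\R^4$ such that $H$ is constant on the punctured $j$-complex lines. Let $|x|=1$ and $n=jx$, and let $e_1,e_2$ be an orthonormal basis of $\{x,n\}^\perp$. Each $\p_{e_i}J$ is twice an orthogonal matrix. Since $J(e^{\theta j}x)=J(x)$,
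\[
Y(e^{\theta j}x)=\sum_{i=1}^2(\p_{e_i}J)(x)\,e^{\theta j}e_i .
\]
Hence $|Y|\le4$ and $|\p_nY|\le4$ on the unit sphere. Also $\p_xY=-Y$ by homogeneity. Formula \eqref{T} gives
\[
T(x,x)=4+\langle JY,x\rangle,\qquad T(n,n)=4-\langle J\p_nY,n\rangle .
\]
If $T\equiv0$, the first equation forces $JY=-4x$ on the whole unit sphere. Differentiating along $n$ gives $J\p_nY=-4n$. Then $T(n,n)=8$, a contradiction.

Now take $b=H(x)$. The variation of the map is $W=r^{-2}(b-\langle b,H\rangle H)$. It vanishes on the complex line through $x$. On the unit circle of this line $\p W=-\p H$, so the variation of $Y$ there is $-Y$. Linearizing \eqref{T} at $x$, we get
\[
\dot T(n,n)=-8+\langle J\p_nY,n\rangle\le-4 .
\]
For harmonic maps the same computation gives $T(n,n)=4$ and $\dot T(n,n)=-8$.
\end{proof}

\begin{lemma}\label{angular}
For every $H_*\in\cC$ there are a smooth symmetric matrix function $\hat h$ on $S^3$ and constants $\e_*\in(0,\e_0]$, $c_*>0$ with the following property. Let $G,G'$ be constant metrics within $2\e_*$ of $\Id$. Let $w\circ G'^{-1/2}\in\cC$ and $|w-H_*|\le\e_*$. Then
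\begin{equation}\label{hess}
\int_{S^3}\hat h\cdot\p_y\p_yT_G(w)\ge4|y|^2\qquad\text{for all }y\in\R^4,
\end{equation}
and the linear function $\ell(b)=\int_{S^3}\hat h\cdot\dot T_G(w;b)$ has norm at least $c_*$.
\end{lemma}

\begin{proof}
Let $T=T_\Id(H_*)$. We claim that $B^{ij}\p_i\p_jT\not\equiv0$ for every nonzero symmetric matrix $B\ge0$. Suppose otherwise. If $B$ is singular, consider the affine subspaces which are parallel to the range of $B$ and miss the origin. On each of them $T$ is harmonic for a constant metric and tends to zero at infinity. So $T\equiv0$. If $B$ is invertible, then $T$ is harmonic for a constant metric and homogeneous of degree $-2$. So $T=T_1/q$ with a constant matrix $T_1$ and $q=\langle B^{-1}x,x\rangle$. Then $\dv T=0$ gives $T_1=0$. Both cases contradict Lemma \ref{nonzero}.

Thus $\{B^{ij}\p_i\p_jT: B\ge0,\ \tr B=1\}$ is a compact convex set of smooth functions in $L^2(S^3)$ which does not contain $0$. A large multiple of its point closest to $0$ satisfies \eqref{hess} for $(G,w)=(\Id,H_*)$, with $5$ in place of $4$. By Lemma \ref{nonzero} we can perturb this $\hat h$ slightly so that also $\ell\ne0$. Both conditions are open. Finally $w\to H_*$ in $C^\infty(S^3)$ as $\e_*\to0$, because $w$ ranges over a compact family of smooth maps.
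\end{proof}

\section{Generic absence of isolated singularities}
Fix a chart $U$, a cone $H_*\in\cC$ with its $\hat h$ and $\e_*$, and a number $\rho>0$. Let $K\subset U$ be compact, at distance more than $\rho$ from $\p U$.

\begin{defn}
A \emph{marked minimizer} for $g$ is a pair $(u,p)$, where $u$ is a minimizer for $g$ with the orientation of $U$, $p\in K$, and
\[
|g(p)-\Id|\le\e_*,\qquad |u(p+x)-H_*(x)|\le\e_*\quad\text{for a.e. }|x|\le\rho .
\]
We denote by $\cB(K)$ the set of smooth metrics which have a marked minimizer.
\end{defn}

A marked point is an $(\e_0,\rho)$-Hopf point, and Lemma \ref{angular} applies to $w=u_p$. By the compactness of minimizers recalled in Section 2, $\cB(K)$ is closed in the $C^1$ topology.

\begin{prop}\label{nowhere}
$\cB(K)$ has empty interior in the $C^\infty$ topology.
\end{prop}

\begin{proof}
Suppose not. Then for some $N\ge10$ the set $\cB(K)$ contains all smooth metrics in a $C^N$-ball $\cU$. We take the ball so small that any two of its metrics differ by at most $\e_*$ near $K$.

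\medskip
\emph{Step 1. The perturbation.} The functions $r^a(\log r)^l$ are linearly independent. So there is $\phi\in C_c^\infty((1,2))$ with $\int\phi\,r^{-1}dr=1$ and
\begin{equation}\label{moments}
\int\phi(r)\,r^{\gamma+1}(\log r)^l\,dr=\int\phi(r)\,r^{\gamma}(\log r)^l\,dr=0
\end{equation}
for all $\gamma\in\Gamma\cup\{0\}$ with $\gamma<N$ and all $0\le l\le2N$. Put $h(x)=\phi(|x|)\hat h(x/|x|)$. For $g_0\in\cU$, a point $q$, and small numbers $0<t\le\delta$, define
\[
h_{q,\delta}(x)=h\Big(\frac{x-q}{\delta}\Big),\qquad D(u)=F_{g_0+th_{q,\delta}}(u)-F_{g_0}(u).
\]
Suppose that $\int_{B_{2\delta}(q)}|\p u|^2\le C\delta^2$. Taylor expansion of \eqref{local} gives $|D(u)|\le Ct\delta^2$. If $u$ is also smooth on the support of $h_{q,\delta}$, it gives
\begin{equation}\label{taylor}
D(u)=t\int h_{q,\delta}\cdot T_{g_0}(u)\,dx+O(t^2\delta^2).
\end{equation}

Let $(u,p)$ be a marked minimizer for any metric in $\cU$. By Proposition \ref{decay},
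\[
T_{g_0}(u)(p+x)=P(x)+O(|x|^{\alpha-2}),\qquad P=T_{g_0(p)}(u_p).
\]
Consider $\Phi(y)=\int h(x)\cdot P(x-y)\,dx$. By \eqref{moments}, $\Phi(0)=0$ and $\nabla\Phi(0)=0$. By \eqref{hess}, $\nabla^2\Phi(0)\ge4\,\Id$. Hence there is $c\in(0,\frac14)$ such that
\begin{equation}\label{convex}
\nabla^2\Phi(y)\ge3\,\Id\qquad\text{for }|y|\le c .
\end{equation}
The contribution of $P$ to the integral in \eqref{taylor} is $\delta^2\Phi((p-q)/\delta)$. We obtain constants $\delta_*$ and $C_1$ such that, for $\delta\le\delta_*$,
\begin{align}
|D(u)|&\le C_1t\delta^2&&\text{if }|p-q|\le\delta_*,\label{D1}\\
D(u)&\ge t\big(|p-q|^2-C_1\delta^{2+\alpha}\big)&&\text{if }|p-q|\le c\delta,\label{D2}\\
|D(u)|&\le C_1t\delta^{2+\alpha}&&\text{if }p=q.\label{D3}
\end{align}
The constants $c,\delta_*,C_1$ do not depend on $g_0\in\cU$ or on the marked minimizer.

\medskip
\emph{Step 2. Fixing the position of the marked point.} Choose $\theta\le\frac18$ and then $\delta_0\le\delta_*$ such that
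\[
4C_1\theta^N\le c^2/8,\qquad 2C_1\delta_0^\alpha\le c^2\theta^2/8 .
\]
Write $K$ as a finite union of compact sets of diameter at most $c\delta_0$. The corresponding sets $\cB(\cdot)$ are closed in the $C^N$ topology and cover $\cU$. So one of them, say $\cB(K')$, contains a $C^N$-neighborhood $\cU'\subset\cU$ of some smooth metric $g_0$. From now on all marked points lie in $K'$.

Put $\delta_j=\theta^j\delta_0$ and $t_j=\epsilon\delta_j^N$, with $\epsilon>0$ small and fixed. Given $g_j\in\cU'$, choose a marked minimizer $(u_j,p_j)$ for $g_j$, and set
\[
h_j=t_jh_{p_j,\delta_j},\qquad g_{j+1}=g_j+h_j,\qquad D_j=F_{g_0+h_j}-F_{g_0}.
\]
We prove by induction on $l$ that $g_l\in\cU'$ and
\begin{equation}\label{pin}
|p_l-p_i|\le\tfrac c2\,\delta_{i+1}\qquad\text{for all }i<l .
\end{equation}
Assume this for the indices below $l$. For $i<k<l$, the support of $h_k$ then lies in $B_{\delta_i/2}(p_i)$. So $h_0,\dots,h_{l-1}$ have disjoint supports. Each has $C^N$ norm at most $C\epsilon$, so $g_l\in\cU'$ if $\epsilon$ is small. Moreover $F_{g_l}=F_{g_i}+\sum_{i\le k<l}D_k$. The inequalities $F_{g_l}(u_l)\le F_{g_l}(u_i)$ and $F_{g_i}(u_i)\le F_{g_i}(u_l)$ therefore give
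\[
\sum_{i\le k<l}D_k(u_l)\le\sum_{i\le k<l}D_k(u_i).
\]
Suppose we know that $|p_l-p_i|\le c\delta_i$. Use \eqref{D2} and \eqref{D3} for $k=i$, and \eqref{D1} for $k>i$. Since $\sum_{k>i}t_k\delta_k^2\le2t_i\theta^N\delta_{i+1}^2$, we get
\[
|p_l-p_i|^2\le2C_1\delta_i^{2+\alpha}+4C_1\theta^N\delta_{i+1}^2\le\tfrac14c^2\delta_{i+1}^2 .
\]
The assumption $|p_l-p_i|\le c\delta_i$ holds for $i=0$, by the choice of $K'$. For $0<i<l$ it follows from the triangle inequality and the bounds \eqref{pin} for the pairs $(l,i-1)$ and $(i,i-1)$. So \eqref{pin} follows by a second induction, on $i$.

By \eqref{pin}, the distance from $p_l$ is comparable to $\delta_i$ on the support of $h_i$, for $i<l$. Hence $(g_l-g_0)(p_l+x)=O_\infty(|x|^N)$ uniformly in $l$. Thus Propositions \ref{expansion} and \ref{cost} apply to all the $(g_l,u_l,p_l)$, with uniform constants.

\medskip
\emph{Step 3. Keeping the isolated point gains almost nothing.} Let $j$ be large, and write $\delta=\delta_j$, $t=t_j$ and $m_j=F_{g_j}(u_j)$. Let $(u,p)$ be either $(u_j,p_j)$ or $(u_{j+1},p_{j+1})$. Inserting \eqref{exp} and the Taylor series of $g_0$ into $T_{g_0}(u)$, we find
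\[
T_{g_0}(u)(p+x)=P(x)+P'(x)+O(|x|^{N-5/2}).
\]
Here $P'$ is a finite sum of terms $r^{\gamma-2}(\log r)^lT_{\gamma l}(x/r)$, with $\gamma\in\Gamma$, $\gamma<N$, $l\le2N$ and uniformly smooth coefficients. Put
\[
\Psi(y)=\int h(x/\delta)\cdot(P+P')(x-y)\,dx .
\]
The span of the functions of $r$ in \eqref{moments} is invariant under dilations. So $\Psi(0)=0$ and $\nabla\Psi(0)=0$. For $|y|\le c\delta$, the term $P$ contributes at least $3\,\Id$ to $\nabla^2\Psi(y)$, by \eqref{convex}. The term $P'$ contributes $O(\delta^{1/2})$, since $\Gamma\subset[1,\infty)$. Hence $\Psi\ge0$ for $|y|\le c\delta$. As $t^2\delta^2\le t\delta^{N+2}$, \eqref{taylor} gives
\begin{equation}\label{small}
|D_j(u_j)|\le Ct\delta^{N+3/2},\qquad D_j(u_{j+1})\ge-Ct\delta^{N+3/2}.
\end{equation}
In particular
\begin{equation}\label{lower}
m_{j+1}=F_{g_j}(u_{j+1})+D_j(u_{j+1})\ge m_j-Ct\delta^{N+3/2}.
\end{equation}

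\medskip
\emph{Step 4. Opening the point gains more.} Put $\beta=\delta^{N+1}$, and fix $\gamma<1$ with $(N+1)\gamma>N$. Let $\ell$ be the linear function of Lemma \ref{angular} for $G=g_0(p_j)$ and the tangent map $w$ of $u_j$ at $p_j$. The set $\Omega=\{b\in S^2:\ell(b)\le-c_*/2\}$ has area greater than $1$. Proposition \ref{cost} gives $b\in\Omega$ such that the modification $v=v_{\beta,b}$ of $u_j$ satisfies
\[
F_{g_j}(v)\le m_j+C\beta^{1+\gamma}.
\]

On the support of $h_j$ we have $\xi\le C\delta^{N-1}$, so $v$ is smooth there. Rescale this annulus to unit size. As $j\to\infty$, $u_j-w$ tends to zero in $C^2$. The normal coordinates and the radial frame differ from their linear approximations by $O(\delta)$. Therefore, in the rescaled chart and in $C^2$,
\[
v-u_j=\beta\delta^{-2}\Big(|x|_G^{-2}\big(b-\langle b,w\rangle w\big)+o(1)\Big).
\]
Using \eqref{taylor} for $v$ and for $u_j$, and $\int\phi\,r^{-1}dr=1$, we obtain
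\[
D_j(v)-D_j(u_j)=t\beta\big(\ell(b)+o(1)\big)+O(t^2\delta^2).
\]
Together with \eqref{small} this gives, for large $j$,
\[
m_{j+1}\le F_{g_j}(v)+D_j(v)\le m_j+C\beta^{1+\gamma}-\tfrac14c_*t\beta+Ct\delta^{N+3/2}.
\]
Compare this with \eqref{lower} and divide by $t\beta$. The result is
\[
\tfrac14c_*\le C\epsilon^{-1}\delta^{(N+1)\gamma-N}+C\delta^{1/2}.
\]
The right side tends to zero as $j\to\infty$. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Choose finitely many cones $H_*$ such that the uniform balls of radius $\e_*/2$ around them cover $\cC$. Take a finite atlas of $M$, and compose its charts with all invertible rational linear maps. In each of the resulting charts take a countable family of compact sets $K$ exhausting it, and let $\rho$ run through small rational numbers. We obtain countably many sets $\cB(K)$. They are closed, and they are nowhere dense by Proposition \ref{nowhere}. Let $\cR$ be the complement of their union.

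Suppose that a minimizer for $g$ has an isolated singular point $p$. By Propositions \ref{isolated} and \ref{decay}, its tangent map at $p$ is unique and the convergence to it is uniform. Choose one of our charts in which the orientation is that of the minimizer and $g(p)$ is very close to $\Id$. In this chart $u_p$ is at distance less than $\e_*$ from one of the cones $H_*$. So $(u,p)$ is a marked minimizer for suitable $K$ and $\rho$, and $g\notin\cR$. This proves the first assertion. The second follows from Proposition \ref{isolated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $A_i=0$ in \eqref{local} and use interior charts. Minimizers with fixed boundary values have the same compactness property when the metric varies. All the comparison maps used above have the boundary values of $\varphi$, and Lemma \ref{nonzero} covers this case. The proof is otherwise unchanged.
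\end{proof}

\section{The energy gap}
\subsection{Generic metrics}
\begin{proof}[Proof of Theorem \ref{main3} (1)]
If some minimizer is smooth, then $E_0(g)=E_0^s(g)$. Conversely, assume this equality. A minimizing sequence of smooth structures then subconverges strongly in $W^{1,2}$ to a minimizer $J$. In each chart the forms $u^*\sigma$ of the smooth structures are closed, and they converge in $L^1$. By Proposition \ref{isolated} every singular point of $J$ is isolated. If $g\in\cR$, then $J$ is smooth.

For the last assertion, note that $\mathcal G=\{E_0<E_0^s\}$ is open and that the equivalence holds on it trivially. Let $\mathcal O$ be the complement of the closure of $\mathcal G$. Let $\mathcal Z_k$ be the set of metrics with a minimizer satisfying $|\nabla J|\le k$. This set is closed, and such a minimizer is smooth by (R1). We have just shown that $\bigcup_k\mathcal Z_k$ contains $\cR\cap\mathcal O$. By Baire's theorem, the union of the interiors of the $\mathcal Z_k$ is dense in $\mathcal O$. Its union with $\mathcal G$ is the required open dense set.
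\end{proof}

\subsection{An example on $S^1\times S^3$}
Gaps between smooth and Sobolev minimizers for maps to $S^2$ were discovered by Hardt-Lin \cite{HL86}. Our example starts from a metric at which a smooth structure and a singular one have the same minimal energy.

\begin{proof}[Proof of Theorem \ref{main3} (2)]
Consider product metrics $d\vartheta^2+\bar g$. A compatible $J$ of either orientation is determined by the unit vector field $n=J\p_\vartheta$, and $|\nabla J|^2=4|\p_\vartheta n|^2+4|\bar\nabla n|^2$. So it suffices to find $\bar g$ on $S^3$ such that the infimum of $\int|\bar\nabla n|^2$ over smooth unit fields is attained and exceeds the infimum over $W^{1,2}$ unit fields.

In an orthonormal frame with $e_3=n$, put $n_{ij}=\langle\bar\nabla_{e_i}n,e_j\rangle$. The identity $\int(\dv n)^2-\tr(\bar\nabla n)^2=\int Ric(n,n)$ holds for all $W^{1,2}$ vector fields. For unit fields it gives
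\begin{equation}\label{brito}
\int|\bar\nabla n|^2=\int Ric(n,n)+\int\Big((n_{11}-n_{22})^2+(n_{12}+n_{21})^2+n_{31}^2+n_{32}^2\Big).
\end{equation}
On the round sphere the last integral vanishes for the unit Killing fields, which form a compact family $\cF$. It also vanishes for the field $\bar\nabla r$, where $r$ is the distance from a point (see \cite{BW}). So all of these are minimizers, with the same energy $m$. By Brito's theorem \cite{Brito}, $\cF$ is the set of all smooth minimizers.

Let $\bar g_t=e^{2tf}\bar g_0$, where $\bar g_0$ is round and $f=\cos2r$. For a $\bar g_0$-unit field $n$, let $F_t(n)$ be the $\bar g_t$-energy of $e^{-tf}n$. Then
\[
F_t(n)=F_0(n)+t\dot F(n)+O\big(t^2(1+F_0(n))\big),
\]
where $\dot F$ is continuous on $W^{1,2}$. At a round minimizer the last term of \eqref{brito} has zero derivative, so
\[
\dot F(n)=\int\big(2f-\bar\nabla^2f(n,n)\big).
\]
For $n\in\cF$ we have $\int\bar\nabla^2f(n,n)=0$, since $n$ is geodesic and divergence free. For $n=\bar\nabla r$ this integral is $4\pi\int_0^\pi f''\sin^2r\,dr=4\pi^2$.

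We use two consequences of the regularity theory of \cite{SU}, which covers unit vector fields since it allows lower order terms.

(a) If $t_k\to0$ and $n_k$ are smooth with $F_{t_k}(n_k)\to m$, then a subsequence converges strongly to an element of $\cF$. Indeed the limit is a minimizer, and in a local frame it pulls back $\sigma$ to a closed form. By (R3) it has no singular point, so it lies in $\cF$.

(b) There is $\eta>0$ such that the only round minimizers in the set $\mathcal V=\{n:\operatorname{dist}_{L^2}(n,\cF)\le\eta\}$ are those in $\cF$. Indeed minimizers which tend to $\cF$ in $L^2$ converge strongly, and are eventually smooth by the small energy regularity theorem.

Let $n_t$ minimize $F_t$ over the $W^{1,2}$ unit fields in $\mathcal V$, which form a weakly closed set. By (b), $n_t$ tends to $\cF$ strongly in $W^{1,2}$ as $t\to0$. For small $t$, any modification of $n_t$ inside a ball of volume $\eta^2/16$ stays in $\mathcal V$. So $n_t$ is minimizing on all balls of a fixed radius, and it is smooth by the small energy regularity theorem. By (a), for small $t$ every smooth field with $F_t(n)\le F_t(n_t)$ lies in $\mathcal V$. Hence $n_t$ minimizes $F_t$ among all smooth unit fields. Finally, for small $t>0$,
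\[
F_t(n_t)\ge m+2t\int f+o(t)>m+t\Big(2\int f-4\pi^2\Big)+O(t^2)=F_t(\bar\nabla r).
\]
This completes the proof.
\end{proof}

\section{Appendix}
We verify the facts about the Jacobi operator $\cL$ of the Hopf fibration which were used in Section 3. They are due to Urakawa \cite{Ura}; see also \cite{LO}.

View $S^3$ as the unit quaternions, so that $\pi(q)=q\mathbf i\bar q$. Let $X_1,X_2,X_3$ be the left invariant fields $q\mathbf i,q\mathbf j,q\mathbf k$. The frame $q\mathbf j\bar q$, $q\mathbf k\bar q$ identifies sections of $\pi^*TS^2$ with complex functions. In this frame the covariant derivatives along $X_1,X_2,X_3$ are $X_1+2i$, $X_2$ and $X_3$. The differential of $\pi$ has singular values $2,2,0$. Hence
\[
\cL=\nabla^*\nabla-4=-\Delta-4iX_1 .
\]
On spherical harmonics of degree $k$, the operator $-iX_1$ has the eigenvalues $k'=-k,-k+2,\dots,k$, each with complex multiplicity $k+1$. So the eigenvalues of $\cL$ are $k(k+2)+4k'$. Those below $3$ are $-1$, for $(k,k')=(1,-1)$, and $0$, for $(k,k')=(0,0)$ and $(2,-2)$. The value $3$ occurs for $(k,k')=(3,-3)$.

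The kernel has real dimension $8$. The maps $\psi\circ\pi\circ O$, with $\psi\in PSL_2(\C)$ and $O\in SO(4)$, are harmonic. Near $\pi$ they form a manifold of dimension $6+\dim SO(4)/U(2)=8$. Hence every Jacobi field is tangent to this manifold.

\end{document}
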